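\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MZ}{M_{\alpha_Z}}
\newcommand{\MZm}{M_{\alpha_{Z(m)}}}
\newcommand{\gZ}{g_{\alpha_Z}}
\numberwithin{equation}{section}
\title{A Short Proof of the Limit Law for the Singular Values\\ of Z-Shaped Graph Matrices}
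\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Potechin proved that the rescaled singular values of the Z-shaped graph matrix almost surely have an explicit limiting distribution, whose even moments are generalized Catalan numbers. In this paper, we give a short and elementary proof of their theorem. We expand the trace over walks which change one vertex at a time, and we show that every dominant walk can be undone by cancelling backtracking steps. We then apply the same argument to $m$-layer Z-shaped graph matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph matrix is a random matrix whose entries are polynomials in the edges of a random graph, where the polynomial is prescribed by a small graph called a shape. These matrices arose in sum of squares lower bounds for planted clique (see \cite{BHKKMP}). Their norms were determined up to polylogarithmic factors by Ahn, Medarametla and Potechin \cite{AMP}, and recently up to constant factors by Xu, Fu, Qiao and Tao \cite{XFQT}.

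The whole spectrum is known for only a few shapes. Cai and Potechin \cite{CP20} found the limiting distribution of the singular values for the Z-shape. They later treated other input distributions, in a model where each edge of the shape has its own independent input \cite{CP22}. Potechin and Xu \cite{PX} proved semicircle laws and a form of free independence for a family of graph matrices whose rows and columns are indexed by single vertices. This family does not contain the Z-shaped graph matrix.

The main difficulty with the Z-shape is that its three edges all read the same random graph. In the trace, a copy of one edge can therefore cancel against a copy of a different edge. Cai and Potechin show that such cancellations are negligible by a long induction over partially contracted graphs \cite[Appendix A]{CP20}. They then count the remaining terms by a theory of partitions of constraint graphs, and they identify the limit through a differential equation. As far as we know, theirs has remained the only proof.

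In this paper, we prove the same theorem without these tools. A single lemma with a proof of a few lines, Lemma \ref{lem:backtrack}, both excludes the unwanted cancellations and describes the remaining terms.

\subsection{Definitions}

Throughout, $G\sim G(n,\frac12)$ has vertex set $[n]$, and an \emph{edge} $xy$ is any unordered pair of distinct vertices. We set $\eps_{xy}=1$ if $xy\in E(G)$ and $\eps_{xy}=-1$ otherwise. These are independent uniform signs.

\begin{defn}[Z-shaped graph matrix]
The rows and columns of $\MZ=\MZ(G)$ are indexed by the $n(n-1)$ ordered pairs of distinct vertices. For $A=(a_1,a_2)$ and $B=(b_1,b_2)$,
\[
\MZ(A,B)=\begin{cases}\eps_{a_1b_1}\,\eps_{a_2b_1}\,\eps_{a_2b_2}&\text{if $A$ and $B$ are disjoint,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{defn}[Spectrum of the singular values]
For an $N\times N$ matrix $M$ with singular values $\sigma_1,\dots,\sigma_N\ge 0$, we write $D_M=\frac1N\sum_{i=1}^N\delta_{\sigma_i}$.
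\end{defn}

\begin{defn}[Generalized Catalan numbers]
As in \cite{CP20}, we write $C'_k=\frac{1}{2k+1}\binom{3k}{k}$.
\end{defn}

\subsection{Our results}

\begin{defn}
Let $R=3\sqrt3/2$. We set $\gZ(x)=0$ for $x\notin(0,R]$ and
\[
\gZ(x)=\frac{2}{\pi}\sinh\left(\frac13\arcosh\frac{R}{x}\right)\qquad\text{for } x\in(0,R].
\]
\end{defn}

In \cite{CP20} this density is written with complex arctangents. Proposition \ref{prop:same} checks that the two formulas agree. Our result is a new proof of the main theorem of that paper.

\begin{thm}[Cai and Potechin]\label{thm:main}
Let $G_n\sim G(n,\frac12)$, $n\ge2$, be random graphs on a common probability space, and let $M_n=\frac1n\MZ(G_n)$. With probability $1$, $D_{M_n}$ converges weakly to the distribution with density $\gZ$.
\end{thm}

We also recover their estimates for the mean and the variance of the trace, with the same error terms, for the Z-shape and for every $m$-layer Z-shape. The proof of Theorem \ref{thm:main} quotes only textbook facts: the method of moments, Lagrange inversion, and Euler's beta integral and reflection formula.

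\subsection{Proof overview and paper outline}

In Section \ref{sec:techniques}, we pass from a row $(a_1,a_2)$ to a column $(b_1,b_2)$ in two steps, by way of $(b_1,a_2)$. After a change of column signs, the first step contributes an edge and the second a triangle. The trace becomes a sum over closed walks made of such steps. In a dominant walk, each step either brings in a vertex for the first time or removes a vertex for the last time.

In Section \ref{sec:counting}, we show that a step of the first kind followed by a step of the second kind is a backtrack. Deleting a backtrack leaves another walk, so we can use induction without keeping track of any deformed shapes. This identifies the dominant walks with non-crossing matchings of the word $(1221)^k$, of which there are $C'_k$. Counting first and last appearances along two walks bounds the variance.

In Section \ref{sec:spectrum}, we evaluate the moments of $\gZ$ by one beta integral, which finishes the proof. Section \ref{sec:layers} treats $m$ layers.

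Several ingredients come from earlier work. Removing backtracks is the classical argument for Wigner's semicircle law \cite{Wig}. Counting vertices by their first and last appearances is standard for graph matrices \cite{AMP,KPX}, and \cite[Appendix A]{CP20} combines it with the removal of vertices. Backtracking also gives the main terms in \cite{PX}. Walks which replace some entries of a tuple at each step appear in the analysis of Kikuchi matrices \cite{BKNPW}. The number of non-crossing matchings of $(1221)^k$ was found by Bisch and Jones \cite{BJ}, and the recurrence we use for it has counterparts in \cite{LS} and \cite[Section 3]{CP20}. An explicit density with moments $C'_k$ is also known from products of Ginibre matrices \cite{PZ}. What we add is the splitting of the Z-shape into an edge step and a triangle step, together with the short arguments that this allows (Lemmas \ref{lem:backtrack} and \ref{lem:twowalks}).

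\section{Techniques}\label{sec:techniques}

\subsection{Reducing Theorem \ref{thm:main} to trace powers}

Write $T_k=\tr\big((\MZ\MZ^T)^k\big)$. We need the following two results, which we prove in Sections \ref{sec:counting} and \ref{sec:spectrum}. Implicit constants may depend on $k$.

\begin{thm}\label{thm:trace}
For every $k\ge1$,
\begin{enumerate}
\item $\E[T_k]=C'_k\,n^{2k+2}+O(n^{2k+1})$,
\item $\Var(T_k)=O(n^{4k+2})$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:moments}
For every integer $k\ge0$, $\int_0^R x^{2k}\gZ(x)\,dx=C'_k$. In particular, $\gZ$ is a probability density.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $2k$th moment of $D_{M_n}$ is $T_k/\big(n^{2k+1}(n-1)\big)$. By Theorem \ref{thm:trace}, its mean tends to $C'_k$ and its variance is $O(n^{-2})$. By Chebyshev's inequality and the Borel--Cantelli lemma, with probability $1$ it tends to $C'_k$ for every $k$.

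The method of moments \cite[Theorems 30.1 and 30.2]{Bil} says that if all moments of a sequence of probability distributions converge to those of a compactly supported distribution, then the sequence converges weakly to that distribution. By Theorem \ref{thm:moments}, the distribution of the squared singular values therefore converges almost surely to the law of $X^2$, where $X$ has density $\gZ$. Taking square roots gives the result.
\end{proof}

\subsection{Expressing the trace using walks}

\begin{defn}[Steps]
A \emph{state} is an ordered pair of distinct vertices. A \emph{step} replaces one entry $x$ of a state by a vertex $y$ outside that state. Its \emph{color} is the coordinate which changes.
\begin{enumerate}
\item A step $(x,z)\to(y,z)$ of color $1$ \emph{uses} the edge $xy$.
\item A step $(z,x)\to(z,y)$ of color $2$ \emph{uses} the three edges $xy$, $xz$ and $yz$.
\end{enumerate}
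\end{defn}

A step and its reverse use the same edges. Also, a step can use an edge only if each end of the edge lies in one of the two states of the step. In set operations we identify a state with its set of entries.

\begin{defn}[Walks]
A \emph{walk} of length $L\ge0$ is a sequence of states $P=(s_0,\dots,s_L)$ such that $s_L=s_0$ and each $s_{t-1}\to s_t$ is a step, called step $t$. The \emph{word} of $P$ is the sequence of the colors of its steps. We write $V(P)$ for the set of vertices in its states, and $\chi_P$ for the product of $\eps_e$ over the edges $e$ used by its steps, with multiplicity. We call $P$ \emph{even} if it uses every edge an even number of times.
\end{defn}

Thus $\E[\chi_P]=1$ if $P$ is even, and $\E[\chi_P]=0$ otherwise.

\begin{prop}\label{prop:expansion}
Let $\W_k$ be the set of walks with word $(1221)^k$ in which $s_{2i}$ and $s_{2i+2}$ are disjoint for all $0\le i<2k$. Then $T_k=\sum_{P\in\W_k}\chi_P$.
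\end{prop}

\begin{proof}
For disjoint states $A$ and $B$, the steps
\[
A=(a_1,a_2)\ \to\ (b_1,a_2)\ \to\ (b_1,b_2)=B
\]
are the only way to go from $A$ to $B$ with colors $1,2$. They use the edges $a_1b_1$, $a_2b_2$, $a_2b_1$ and $b_1b_2$, so the product of their signs is $\MZ(A,B)\,\eps_{b_1b_2}$. If $A'$ is also disjoint from $B$, then the steps from $A$ to $B$ to $A'$ with colors $1,2,2,1$ have product $\MZ(A,B)\MZ(A',B)$, because $\eps_{b_1b_2}^2=1$. Now expand the trace.
\end{proof}

\subsection{Dominant walks}

From now on, walks may have any word unless we say otherwise.

\begin{defn}[Births and deaths]
Suppose that step $t$ of a walk replaces $x$ by $y$. The step is a \emph{birth} if $y$ lies in none of $s_0,\dots,s_{t-1}$. It is a \emph{death} if $x$ lies in none of $s_t,\dots,s_L$.
\end{defn}

\begin{lemma}\label{lem:bound}
In an even walk $P$ of length $L$, no step is both a birth and a death. Consequently $|V(P)|\le L/2+2$, with equality if and only if every step is a birth or a death.
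\end{lemma}

\begin{proof}
If a step replacing $x$ by $y$ were both, then no earlier step would involve $y$ and no later step would involve $x$. The edge $xy$ would be used exactly once.

Each vertex of $V(P)\setminus s_0$ is born once and dies once, while the vertices of $s_0=s_L$ do neither. So exactly $2(|V(P)|-2)$ of the $L$ steps are births or deaths.
\end{proof}

\begin{defn}[Dominant walks]
A walk $P$ of length $L$ is \emph{dominant} if it is even and $|V(P)|=L/2+2$.
\end{defn}

\section{Counting dominant walks}\label{sec:counting}

In this section, we prove Theorem \ref{thm:trace}.

\subsection{Recurrence relation for non-crossing matchings}

\begin{defn}[Matchings]
A \emph{matching} of a word $c_1\cdots c_L$ is a partition of $[L]$ into pairs $\{t,t'\}$ with $c_t=c_{t'}$ which is non-crossing, meaning that no two pairs $\{t,t'\}$ and $\{r,r'\}$ satisfy $t<r<t'<r'$.
\end{defn}

The indices between the two ends of a pair are matched among themselves, so the two ends have opposite parity. Rotating a word cyclically does not change its number of matchings.

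\begin{lemma}\label{lem:count}
The word $(1221)^k$ has $C'_k$ matchings.
\end{lemma}

\begin{proof}
Let $f_k$ and $h_k$ count the matchings of $(1221)^k$ and of $22(1122)^k$, where $f_0=1$. Set $F=\sum_{k\ge0}f_ku^k$ and $H=\sum_{k\ge0}h_ku^k$.
\begin{enumerate}
\item In $(1221)^k$, the partner of index $1$ is $4j$ for some $1\le j\le k$. This leaves $22(1122)^{j-1}$ inside the pair and $(1221)^{k-j}$ after it. Hence $F=1+uHF$.
\item In $22(1122)^k$, the partner of index $1$ is $4j+2$ for some $0\le j\le k$. This leaves $(2112)^j$ inside the pair and $(1122)^{k-j}$ after it. Hence $H=F^2$.
\end{enumerate}
So $Y=F-1$ satisfies $Y=u(1+Y)^3$. Lagrange inversion \cite[Theorem 5.4.2]{Sta} says that if $Y=u\,\phi(Y)$ and $\phi(0)\neq0$, then $[u^k]Y=\frac1k[y^{k-1}]\phi(y)^k$ for $k\ge1$. This gives $f_k=\frac1k\binom{3k}{k-1}=C'_k$.
\end{proof}

\subsection{Properties of dominant walks}

The next lemma is the key to the proof.

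\begin{lemma}\label{lem:backtrack}
Suppose that step $t$ of an even walk is a birth and step $t+1$ is a death. Then step $t+1$ is the reverse of step $t$, and the vertex born at step $t$ occurs only in $s_t$.
\end{lemma}

\begin{proof}
Let step $t$ replace $x$ by $y$. No earlier step involves $y$.

Suppose that the two steps have different colors, so that step $t+1$ removes the other vertex $z$ of $s_t$. No later step involves $z$, so only steps $t$ and $t+1$ can use the edge $yz$. The one of color $2$ uses it and the one of color $1$ does not. This is impossible in an even walk.

So the colors agree, and step $t+1$ replaces $y$ by some $x'$. As this is a death, $y$ occurs only in $s_t$. Step $t$ uses the edge $xy$, and the only other step which can use it is step $t+1$. Since $x\notin s_t$, this forces $x'=x$.
\end{proof}

\begin{defn}[Walks of type $\pi$]
Let $\pi$ be a matching of $c_1\cdots c_L$. A \emph{walk of type $\pi$} starts at any state and takes steps $t=1,\dots,L$ as follows.
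\begin{enumerate}
\item If $t$ is the left end of its pair, put a vertex which has not yet appeared into coordinate $c_t$.
\item If $t$ is the right end of its pair, reverse the step taken at the left end.
\end{enumerate}
\end{defn}

The reverse step is always available: by induction on the length of a pair, the steps strictly inside the pair cancel out. For the same reason $s_L=s_0$. The resulting walk has word $c_1\cdots c_L$.

\begin{cor}\label{cor:structure}
A walk is dominant if and only if it has type $\pi$ for some matching $\pi$ of its word. This matching is unique.
\end{cor}

\begin{proof}
A walk of type $\pi$ has $L/2+2$ vertices, and it is even because paired steps use the same edges. Its births are the left ends of $\pi$, and these determine a non-crossing matching.

For the converse we use induction on $L$, the case $L=0$ being trivial. Let $P$ be dominant with $L>0$. By Lemma \ref{lem:bound}, every step is a birth or a death. Since $s_0=s_L$, the first step is not a death and the last step is not a birth. So some birth $t$ is followed by a death $t+1$. By Lemma \ref{lem:backtrack}, deleting these two steps leaves an even walk of length $L-2$ with exactly one vertex fewer. This walk is dominant, so it has a type. Inserting the pair $\{t,t+1\}$ into that matching gives a type for $P$.
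\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:trace}}

By Proposition \ref{prop:expansion}, $\E[T_k]$ is the number of even walks in $\W_k$. Those which are not dominant have at most $2k+1$ vertices, so there are $O(n^{2k+1})$ of them.

By Corollary \ref{cor:structure}, a dominant walk with word $(1221)^k$ is specified by a matching and by a list of $2k+2$ distinct vertices in order of appearance. By Lemma \ref{lem:count}, there are $C'_k\,n(n-1)\cdots(n-2k-1)$ such walks. All of them lie in $\W_k$. Indeed, in a walk of type $\pi$ each vertex always occupies the same coordinate, and each coordinate changes exactly once between $s_{2i}$ and $s_{2i+2}$. Hence $\E[T_k]=C'_k\,n^{2k+2}+O(n^{2k+1})$. \qed

\begin{eg}
For $k=2$, write $A,B,A',B'$ for $s_0,s_2,s_4,s_6$. The word $12211221$ has three matchings, which impose the following equalities.
\[
\begin{array}{ll}
\{1,4\},\{2,3\},\{5,8\},\{6,7\}:& A=A',\\
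\{1,8\},\{2,7\},\{3,6\},\{4,5\}:& B=B',\\
\{1,8\},\{2,3\},\{4,5\},\{6,7\}:& a_2=a_2'\text{ and }b_1=b_1'.
\end{array}
\]
\end{eg}

\subsection{Analyzing the variance}

\begin{lemma}\label{lem:twowalks}
Let $P=(p_0,\dots,p_L)$ and $Q=(q_0,\dots,q_L)$ be walks which both use some edge $e$, and which together use every edge an even number of times. Then $|V(P)\cup V(Q)|\le L+2$.
\end{lemma}

\begin{proof}
Let $v=|V(P)\cup V(Q)|$. Rotate each walk so that its last step uses $e$. Then $p_0$ and $q_0$ each contain an end of $e$, and both ends of $e$ lie in $V(P)\cap V(Q)$.

Define births and deaths for the $2L$ steps with respect to the combined list of states $p_0,\dots,p_L,q_0,\dots,q_L$. As in Lemma \ref{lem:bound}, no step is both. Let $r$ be the number of steps which are neither. Every vertex is born once, except for those in $p_0$ and those in $q_0\setminus V(P)$. Every vertex dies once, except for those in $q_0$ and those in $p_0\setminus V(Q)$. Adding these two counts gives
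\begin{equation}\label{eq:two}
2v=(2L-r)+4+|q_0\setminus V(P)|+|p_0\setminus V(Q)|.
\end{equation}
Each of the last two terms is at most $1$.

The last step of $P$ is not a birth, since $p_L=p_0$. If it is not a death, then $r\ge1$. If it is a death, then the vertex it removes is not in $V(Q)$, so it is not an end of $e$. In that case both ends of $e$ lie in $p_0$, and $|p_0\setminus V(Q)|=0$. Either way \eqref{eq:two} gives $2v\le2L+5$, so $v\le L+2$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:trace}]
We have $\Var(T_k)=\sum_{P,Q\in\W_k}\Cov(\chi_P,\chi_Q)$, and each term is at most $1$. If $P$ and $Q$ use no common edge, the term vanishes by independence. If they use some edge an odd number of times in total, it vanishes because $\E[\chi_P\chi_Q]=0=\E[\chi_P]\E[\chi_Q]$. By Lemma \ref{lem:twowalks}, every other pair has at most $4k+2$ vertices, and there are $O(n^{4k+2})$ such pairs.
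\end{proof}

\section{The limiting spectrum of the singular values}\label{sec:spectrum}

In this section, we compute the moments of $\gZ$. We use the parametrization
\[
x=\frac{R}{\cosh t},\qquad \gZ(x)=\frac2\pi\sinh\frac t3,\qquad t\geq0.
\]

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We integrate $x^{2k}$ over the region under the graph of $\gZ$ by horizontal slices. The slice at height $\frac2\pi\sinh\frac t3$ is the interval $(0,R/\cosh t)$. Using $2R=\sqrt{27}$ and then substituting $u=e^{2t}$, we get
\begin{align*}
\int_0^Rx^{2k}\gZ(x)\,dx
&=\frac1{2k+1}\int_0^\infty\left(\frac R{\cosh t}\right)^{2k+1}\frac{2}{3\pi}\cosh\frac t3\,dt\\
&=\frac{27^k\sqrt3}{\pi(2k+1)}\int_{-\infty}^\infty\frac{e^{t/3}\,dt}{(e^t+e^{-t})^{2k+1}}
=\frac{27^k\sqrt3}{2\pi(2k+1)}\int_0^\infty\frac{u^{k-1/3}\,du}{(1+u)^{2k+1}}.
\end{align*}
The last integral is a beta integral, equal to $\Gamma(k+\frac13)\Gamma(k+\frac23)/(2k)!$. Since $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$,
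\[
\Gamma\left(k+\tfrac13\right)\Gamma\left(k+\tfrac23\right)=\frac{2\pi}{\sqrt3}\prod_{j=0}^{k-1}\frac{(3j+1)(3j+2)}{9}=\frac{2\pi}{\sqrt3}\cdot\frac{(3k)!}{27^k\,k!}.
\]
So the moment equals $\frac{(3k)!}{k!\,(2k+1)!}=C'_k$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We now check that $\gZ$ is the function which appears in \cite{CP20}.

\begin{prop}\label{prop:same}
For $0<x<R$,
\[
\gZ(x)=\frac i\pi\left(\sqrt3\sin\theta+\cos\theta\right),\qquad\text{where }\ \theta=\frac13\arctan\frac{3}{\sqrt{4x^2/3-9}}.
\]
The branches are those of \cite{CP20}: $\arctan(iy)=\frac i2\ln\frac{1+y}{1-y}$ for real $y\neq\pm1$, while $\sqrt{-y}=i\sqrt y$ and $\ln(-y)=\pi i+\ln y$ for $y>0$.
\end{prop}

\begin{proof}
For $x=R/\cosh t$ we have $\sqrt{4x^2/3-9}=3i\tanh t$. Hence
\[
3\theta=\arctan(-i\coth t)=\tfrac i2\ln\left(-e^{-2t}\right)=-\tfrac\pi2-it.
\]
So $\frac i\pi(\sqrt3\sin\theta+\cos\theta)=\frac{2i}\pi\sin(\theta+\frac\pi6)=\frac{2i}\pi\sin(-\frac{it}3)=\frac2\pi\sinh\frac t3$.
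\end{proof}

\section{The spectrum of \texorpdfstring{$m$}{m}-layer Z-shaped graph matrices}\label{sec:layers}

In this section, we show that the same argument gives the trace estimates of \cite[Section 5]{CP20}. Fix $m\ge2$. Implicit constants may now depend on $m$ and $k$.

\begin{defn}[$m$-layer Z-shaped graph matrix]
The rows and columns of $\MZm$ are indexed by $m$-tuples of distinct vertices. The entry at $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_m)$ is $\prod_{c=1}^m\eps_{a_cb_c}\prod_{c=2}^m\eps_{a_cb_{c-1}}$ if $A$ and $B$ are disjoint, and $0$ otherwise. We write $D(m,k)=\frac1{mk+1}\binom{(m+1)k}{k}$.
\end{defn}

\begin{thm}\label{thm:layers}
For every $k\ge1$, the trace of $(\MZm\MZm^T)^k$ has mean $D(m,k)\,n^{mk+m}+O(n^{mk+m-1})$ and variance $O(n^{2(mk+m-1)})$.
\end{thm}

\begin{proof}
We go through the changes to Sections \ref{sec:techniques} and \ref{sec:counting}.

\emph{Walks.} States are now $m$-tuples of distinct vertices. A step of color $c$ replaces the entry $x$ in coordinate $c$ by a vertex $y$ outside the state. It uses $xy$, and if $c\ge2$ it also uses the two edges joining $x$ and $y$ to the entry in coordinate $c-1$. The steps from $A$ to a disjoint $B$ with colors $1,\dots,m$ have product $\MZm(A,B)\prod_{c=2}^m\eps_{b_{c-1}b_c}$, and the extra sign depends only on $B$. So Proposition \ref{prop:expansion} holds with the word $w^k$, where $w=12\cdots mm\cdots21$, and with $s_{mi}$ and $s_{m(i+1)}$ required to be disjoint. Lemma \ref{lem:bound} holds with $L/2+m$ in place of $L/2+2$, and we define dominant walks accordingly.

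\emph{Backtracks.} Number the edges of a path $1,\dots,m$ in order. Call a word \emph{admissible} if it lists the edges crossed during a round trip on this path. The word $w^k$ is admissible. In an admissible word, consecutive letters differ by at most $1$, and deleting two equal consecutive letters leaves an admissible word.

Lemma \ref{lem:backtrack} holds for walks with admissible words. Indeed, suppose that $y$ is born at step $t$, that $z$ dies at step $t+1$, and that these steps have colors $c$ and $c+1$ in some order. Then $y$ and $z$ occupy coordinates $c$ and $c+1$ of $s_t$. The step of color $c+1$ uses $yz$ and the step of color $c$ does not, which is the same contradiction as before. The case of equal colors is unchanged. The induction in Corollary \ref{cor:structure} stays among admissible words, so that corollary holds for them too. As before, each vertex of a dominant walk keeps its coordinate, so the disjointness condition is automatic. Thus the mean is $f_k\,n^{mk+m}+O(n^{mk+m-1})$, where $f_k$ now counts the matchings of $w^k$.

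\emph{Matchings.} Let $F=\sum_{k\ge0}f_ku^k$. For $k\ge1$ and $0\le j\le m$, let $w_{k,j}$ be $w^k$ without its first $j$ and last $j$ letters. Let $F_j$ be the generating function, over $k\geq 1$, of the number of matchings of $w_{k,j}$. Then $F_0=F-1$. Also $F_m=uF$, because $w_{k,m}$ is a rotation of $w^{k-1}$.

For $j<m$, the first letter of $w_{k,j}$ has index $j+1$ in $w^k$. By color and parity, its partner has index $2mi-j$ for some $1\le i\le k$. This leaves $w_{i,j+1}$ inside the pair and a rotation of $w^{k-i}$ after it, so $F_j=F_{j+1}F$. Hence $F=1+uF^{m+1}$, and Lagrange inversion gives $f_k=\frac1k\binom{(m+1)k}{k-1}=D(m,k)$.

\emph{Variance.} In \eqref{eq:two}, the term $4$ becomes $2m$ and each of the last two terms is at most $m-1$. By the same two cases, either $r\ge1$ or $|p_0\setminus V(Q)|\le m-2$. Hence $2v\le2L+4m-3$. With $L=2mk$, this gives $v\le2(mk+m-1)$.
\end{proof}

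There is a compactly supported probability distribution on $[0,\infty)$ whose $k$th moment is $D(m,k)$ for all $k\geq0$, namely the Fuss--Catalan or free Bessel law $\pi_{m,1}$ \cite{BBCC}. The argument which deduced Theorem \ref{thm:main} from Theorem \ref{thm:trace} now gives the following.

\begin{cor}
With probability $1$, the spectrum of the singular values of $n^{-m/2}\MZm(G_n)$ converges weakly to the law of $\sqrt X$, where $X\sim\pi_{m,1}$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AMP} K. Ahn, D. Medarametla and A. Potechin, \emph{Graph matrices: norm bounds and applications}, arXiv:1604.03423.

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits}, arXiv:2610.02008.

\bibitem{BBCC} T. Banica, S. Belinschi, M. Capitaine and B. Collins, \emph{Free Bessel laws}, Canad. J. Math. 63 (2011), 3--37.

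\bibitem{BHKKMP} B. Barak, S. Hopkins, J. Kelner, P. Kothari, A. Moitra and A. Potechin, \emph{A nearly tight sum-of-squares lower bound for the planted clique problem}, SIAM J. Comput. 48 (2019), 687--735.

\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{BJ} D. Bisch and V. Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. 128 (1997), 89--157.

\bibitem{CP20} W. Cai and A. Potechin, \emph{The spectrum of the singular values of Z-shaped graph matrices}, arXiv:2006.14144.

\bibitem{CP22} W. Cai and A. Potechin, \emph{On mixing distributions via random orthogonal matrices and the spectrum of the singular values of multi-Z shaped graph matrices}, arXiv:2206.02224.

\bibitem{KPX} P. Kothari, A. Potechin and J. Xu, \emph{Sum-of-squares lower bounds for independent set in ultra-sparse random graphs}, arXiv:2406.18429.

\bibitem{LS} R. Lenczewski and R. Sa{\l}apata, \emph{Multivariate Fuss--Narayana polynomials and their application to random matrices}, arXiv:1210.3063.

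\bibitem{PZ} K. A. Penson and K. \.Zyczkowski, \emph{Product of Ginibre matrices: Fuss--Catalan and Raney distributions}, Phys. Rev. E 83 (2011), 061118.

\bibitem{PX} A. Potechin and J. Xu, \emph{Sharp Lov\'asz-theta bounds on random graphs}, arXiv:2609.30064.

\bibitem{Sta} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol. 2, Cambridge University Press, 1999.

\bibitem{Wig} E. P. Wigner, \emph{Characteristic vectors of bordered matrices with infinite dimensions}, Ann. of Math. 62 (1955), 548--564.

\bibitem{XFQT} H. Xu, S. Fu, Y. Qiao and D. Tao, \emph{Sharp norms from finite structure: graph matrices and structured chaoses}, arXiv:2609.14266.

\end{thebibliography}

\end{document}
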